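\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mfp}{\mathfrak{p}}

\begin{document}

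\title{Green $\delta$-Forms, Divisors and the Gauss Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems in Mihatsch's theory of $\delta$-forms on Berkovich spaces, both in their original generality. The Poincar\'e--Lelong formula for complete intersections is deduced from the formula of Chambert-Loir--Ducros for one function and smooth test forms. The formula for artinian intersection numbers is obtained by determining its integrand: it is a finite sum of Dirac measures on a fiber over the Gauss point of a torus, and its mass is the valuation of a determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Potential theory on Berkovich curves \cite{Thu} expresses intersection numbers through slopes of piecewise linear functions. Here is the simplest example. Let $(k,v)$ be a complete discretely valued field with uniformizer $\pi$, where $v(\pi)=1$, and let $a,b\geq 1$ be integers. On the open unit disk with coordinate $T$, consider $\phi=\min\{v(T^a),v(\pi^b)\}$. Then $-d'd''\phi$ is $a$ times the Dirac measure at the generic point $x$ of the disk $\{v(T)\geq b/a\}$, so
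\begin{equation}\label{eq:intro}
-\int\phi\,d'd''\phi=ab=\len_{\mcO_k}\mcO_k[\![T]\!]/(T^a,\pi^b).
\end{equation}
One can also read \eqref{eq:intro} without reference to slopes. The point $x$ is the fiber of $T^a/\pi^b$ over the Gauss point, $a$ is the degree of this fiber, and $b=\phi(x)$.

A.~Mihatsch \cite{Mih24} extended the $\delta$-forms of Gubler--K\"unnemann \cite{GK} to good Berkovich spaces and proved two main theorems about them. One is a Poincar\'e--Lelong formula in higher codimension. The other generalizes \eqref{eq:intro} to all dimensions. His proofs rest on a close study of tropicalizations, near a regularly immersed subspace and near the rim of a formal fiber. The purpose of this article is to prove both theorems without such a study.

We comment on the literature and on the origin of our methods. The complex prototype of the first theorem is Martinelli's formula, cf.\ \cite[Prop.~1.10]{GrK}. For divisors on Berkovich spaces, the Poincar\'e--Lelong formula is due to Chambert-Loir--Ducros \cite{CLD} for smooth test forms and to Gubler--K\"unnemann \cite{GK} for their $\delta$-forms on algebraic varieties. The expanded version \cite{CLD25} of \cite{CLD} contains Levine and Bochner--Martinelli formulas for currents, and Dubocs \cite{Dub} proves formulas of this type in the Bloch--Gillet--Soul\'e theory of models. We use neither of these last two works, and we claim no novelty in the case of smooth test forms.

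Integrating by parts against one divisor at a time is familiar from local heights, cf.\ \cite{CLT} and \cite[\S11]{GK}. That Monge--Amp\`ere measures of model metrics are sums of Dirac measures weighted by degrees is known from \cite{CL}, \cite[\S6.9]{CLD} and \cite[Thm.~10.5]{GK}; our Prop.~\ref{prop:fiber} is a local statement of this kind. Linear combinations with indeterminate coefficients are a classical tool of multiplicity theory, cf.\ the work of Rees \cite{Rees}.

We now state the two theorems and outline the proofs.

\subsection{Green Forms}
Let $(k,v)$ be a complete non-archimedean field, with $v$ written additively and possibly trivial. By a \emph{space} we mean a good Hausdorff $k$-analytic space that is pure-dimensional and without boundary. Its $\delta$-forms of bidegree $(p,q)$ are denoted by $B^{p,q}$, and an index $c$ indicates compact support.

\begin{thm}[{\cite[Thms.~1.7 and 5.5]{Mih24}}]\label{thm:Green}
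Let $X$ be a space of dimension $n$ and let $Z=V(f_1,\ldots,f_r)$ for a regular sequence $f_1,\ldots,f_r\in\mcO_X(X)$. On $X\setminus Z$, put
$$\phi=\min\{v(f_1),\ldots,v(f_r)\},\qquad \gamma=(-1)^{r-1}\phi\,(d'd''\phi)^{r-1}.$$
Then every $\eta\in B_c^{n-r,n-r}(X)$ satisfies
$$\int_{X\setminus Z}\gamma\wedge d'd''\eta=-\int_Z\eta\vert_Z.$$
In particular $\delta_Z+d'd''[\gamma]=0$, so $\gamma$ is a Green $\delta$-form for $Z$.
\end{thm}

The proof, given in \S\ref{s:Green}, has two steps. For $r=1$, we push the difference of the two sides forward to a tropical chart $\mbR^d$. The result is a $\delta$-form on $\mbR^d$. It vanishes on smooth forms by \cite{CLD}, so it is zero. For $r\geq2$, we note that $\phi=v(f_1)$ on the support of $(d'd''\phi)^{r-1}$. One application of the case $r=1$ then moves the integral from $X$ to $V(f_1)$.

\subsection{Intersection Numbers}
Assume that $k$ is discretely valued with $v(\pi)=1$. Let $\mcX$ be a separated special formal scheme over $\mcO_k$ in the sense of \cite{Ber96}, with generic fiber $X$ and specialization map $\spe$. A closed formal subscheme $\mcZ=V(\mcI)$ with generic fiber $Z$ defines the function
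$$\phi(x)=\min\{v(f(x))\mid f\in\mcI_{\spe(x)}\},\qquad x\in X\setminus Z.$$

\begin{thm}[{\cite[Thms.~1.8 and 5.11]{Mih24}}]\label{thm:length}
Assume that $\mcX$ is $\mcO_k$-flat and purely of formal dimension $n+1$, and that $\mcZ$ is a local complete intersection of pure codimension $r$. Put $\gamma=(-1)^{r-1}\phi\,(d'd''\phi)^{r-1}$ on $X\setminus(Z\cup\partial X)$. Let $\mcY\subseteq\mcX$ be an $\mcO_k$-flat Cohen--Macaulay closed formal subscheme of pure formal dimension $r$, with generic fiber $Y$, such that $\mcY\cap\mcZ$ is artinian. Then the support of $\gamma\vert_{Y\setminus\partial Y}$ is finite, hence compact, and
$$\int_{Y\setminus\partial Y}\gamma=\len_{\mcO_k}\mcO_{\mcY\cap\mcZ}.$$
\end{thm}

The proof, given in \S\ref{s:models}, follows the second reading of \eqref{eq:intro} and is independent of Thm.~\ref{thm:Green}. If $f_1,\ldots,f_r$ are local equations for $\mcZ$, then $\gamma\vert_Y$ lives on the fiber of $(f_2/f_1,\ldots,f_r/f_1)$ over the Gauss point. This fiber has an evident finite flat model. Both sides of the formula equal the valuation of the determinant of $f_1$ on that model.

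\subsection{Comparison with the Original Proofs}
In \cite{Mih24}, Thm.~\ref{thm:Green} is derived from a product decomposition of tropicalizations along regular immersions (Prop.~3.13 there) and a refinement that accommodates partitions of unity (Lem.~5.8). The proof of Thm.~\ref{thm:length} uses the same decomposition. It also requires an algebraic approximation of the formal fiber (Lem.~5.12), a special choice of equations (Lem.~5.14), a Newton polygon estimate, and Stokes' Theorem for an auxiliary form on a plane.

None of these steps occurs below. From \cite{Mih24} we take only the formalism needed to state the theorems, namely $\delta$-forms with their products, derivatives, restrictions and integrals. It is recalled in \S\ref{s:forms}.

\section{$\delta$-Forms on Non-Archimedean Spaces}\label{s:forms}

\subsection{$\delta$-Forms on $\mbR^d$}
The reference for this subsection is \cite{Mih23}. A $\delta$-form on an open subset of $\mbR^d$ is a polyhedral current $\sum_\sigma\alpha_\sigma\wedge[\sigma]$ whose derivatives under $d'$ and $d''$ are again polyhedral. Here the $\sigma$ are weighted polyhedra and the $\alpha_\sigma$ are smooth Lagerberg forms. We write $N_\sigma$ for the vector space parallel to $\sigma$.

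Piecewise smooth forms and tropical cycles are $\delta$-forms, and $d'd''$ of a piecewise linear function is its corner locus. There is a graded-commutative product that satisfies the Leibniz rule. It extends both the tropical intersection product and the product of a current with a smooth form. We need two more properties.

\begin{enumerate}[wide, labelindent=0pt, label=(\arabic*), itemsep=4pt]
\item \emph{Projection formula} \cite[Prop.~4.2]{Mih23}. Let $p:\mbR^e\to\mbR^d$ be a linear surjection and $P\in B_c(\mbR^e)$. Then $p_*P\in B_c(\mbR^d)$, and $\int P\wedge p^*\omega=\int p_*P\wedge\omega$ for all $\omega\in B(\mbR^d)$.

\item \emph{Fan displacement rule} \cite[Prop.~4.21]{Mih23}. The product of two $\delta$-forms $\sum\alpha_\sigma\wedge[\sigma]$ and $\sum\beta_\tau\wedge[\tau]$ is a linear combination of terms $\alpha_\sigma\wedge\beta_\tau\wedge[\sigma\cap\tau]$ for which $N_\sigma+N_\tau$ is the whole ambient space.
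\end{enumerate}

\subsection{Skeletons and Tropicalization}
Let $X$ be a space of dimension $n$. The boundary $\partial K$ of an affinoid domain $K\subseteq X$ is its topological boundary, and finite intersections of affinoid domains are affinoid \cite[\S\S1.4--1.5]{Ber93}.

For $x\in X$, let $d(x)$ be the transcendence degree of the graded residue field of $x$ over that of $k$. If $x$ lies on a Zariski closed subspace $Z$, then $d(x)\leq\dim Z$. The point $x$ is called \emph{Abhyankar} if $d(x)=n$.

A morphism $g:X\to\mbG_m^d$ is called a tuple of \emph{toric coordinates}, and we put $t_g=(v(g_1),\ldots,v(g_d)):X\to\mbR^d$. Let $d_g(x)\leq d(x)$ be the transcendence degree of the graded reductions of the $g_i(x)$. By \cite[Thms.~3.2 and 3.4]{Duc}, every $x$ has an affinoid neighborhood $K$ such that $t_g(K)$ is a polyhedral set with
\begin{equation}\label{eq:Ducros}
\dim t_g(K)\leq d_g(x).
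\end{equation}
The \emph{skeleton} $\Sigma(X,g)=\{x\mid d_g(x)=n\}$ is a closed set of Abhyankar points and carries a piecewise linear structure \cite[Thm.~5.1]{Duc}. If $d=n$, it is the preimage of the standard skeleton $\mbR^n\subseteq\mbG_m^n$.

For an affinoid domain $K$, we denote by $T(K,g)$ the $n$-dimensional part of $t_g(K)$ with the weights from \cite[\S3.5]{CLD}. It is a tropical cycle away from $t_g(\Sigma(X,g)\cap\partial K)$. If $d=n$, then its weight at a general point $y\in\mbR^n$ is the degree of $g\vert_K$ over the point of the standard skeleton that corresponds to $y$.

\subsection{$\delta$-Forms and Integration}\label{ss:formalism}
We summarize the definitions from \cite[\S2.7 and \S4]{Mih24}.

\begin{enumerate}[wide, labelindent=0pt, label=(\arabic*), itemsep=4pt]
\item A $\delta$-form on $X$ is a compatible family of polyhedral currents on the skeletons of open subsets of $X$ that locally has a \emph{presentation} $t_g^\star\omega$ with $\omega\in B(\mbR^d)$. One may always add coordinates: if $h$ extends the tuple $g$ and $p$ is the corresponding projection, then $t_g^\star\omega=t_h^\star(p^*\omega)$. Products, derivatives and restrictions to Zariski closed subspaces are computed in presentations. The smooth forms $A(X)$ of \cite{CLD} are obtained by taking $\omega$ smooth.

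\item The current $t_g^\star\omega$ on $\Sigma=\Sigma(X,g)$ is characterized by the identities
\begin{equation}\label{eq:defining}
t_{g,*}\big((t_g^\star\omega)\vert_{\Sigma\cap K}\big)=T(K,g)\wedge\omega\quad\text{away from }t_g(\Sigma\cap\partial K),
\end{equation}
where $K$ runs through the affinoid domains. Accordingly, the $\delta$-form $t_g^\star\omega$ is zero if the right hand side vanishes for every $K$, also after adding arbitrary coordinates on $K$.

\item A $\delta$-form of bidegree $(n,n)$ may be identified with a signed measure on $X$ that is locally carried by a skeleton. Multiplying the form by a piecewise smooth function multiplies the measure by that function. The integral of a compactly supported form is its total mass. For smooth forms, this is the integral of \cite{CLD}.
\end{enumerate}

\subsection{Supports}
The first lemma guarantees that the integrals in Thm.~\ref{thm:Green} are defined. Statement and argument are those of \cite[Lem.~4.8 and Cor.~4.9]{Mih24}; we include the proof for completeness.

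\begin{lem}\label{lem:support}
Let $\omega\in B^{m,m}(\mbR^d)$. Then $t_g^\star\omega$ vanishes near every point $x$ with $d_g(x)<m$. In particular, its support is contained in $\Sigma(X,g)$ if $m=n$, and it never meets a Zariski closed subspace of dimension $<m$.
\end{lem}
\begin{proof}
By \eqref{eq:Ducros}, we may shrink $X$ so that $t_g(X)$ lies in a polyhedral set of dimension $<m$. Let $h$ extend $g$ on an affinoid domain $K$, with projection $p$. Write $\omega=\sum\beta_\tau\wedge[\tau]$. If $\tau$ has codimension $j$, then $\beta_\tau$ has bidegree $(m-j,m-j)$.

By the fan displacement rule, $T(K,h)\wedge p^*\omega$ is a combination of terms $p^*\beta_\tau\wedge[\sigma\cap p^{-1}(\tau)]$, where $\sigma$ is a cell of $T(K,h)$ with $p(N_\sigma)+N_\tau=\mbR^d$. For such a pair,
$$\dim\big(p(N_\sigma)\cap N_\tau\big)=\dim p(N_\sigma)-j<m-j.$$
So $p^*\beta_\tau$ restricts to zero on $\sigma\cap p^{-1}(\tau)$.
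\end{proof}

The second lemma is the only computation with $\phi$ that we need; compare \cite[Lem.~5.7]{Mih24}.

\begin{lem}\label{lem:curvature}
Let $f_1,\ldots,f_r\in\mcO_X(X)$ have no common zero. Put $\phi=\min_iv(f_i)$ and $c=-d'd''\phi$.
\begin{enumerate}[leftmargin=*, label=(\arabic*)]
\item We have $c^r=0$, and $v(f_1)=\ldots=v(f_r)=\phi$ on $\Supp c^{r-1}$.
\item On $U=X\setminus V(f_1\cdots f_r)$, we have $c^{r-1}=t_g^\star\delta_0$. Here $g=(f_2/f_1,\ldots,f_r/f_1)$, and $\delta_0$ is the origin of $\mbR^{r-1}$ with weight $1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $x$, put $J=\{i\mid v(f_i(x))=\phi(x)\}$ and pick $j\in J$. Near $x$, the difference $\phi-v(f_j)$ is a piecewise linear function of the $v(f_i/f_j)$ with $i\in J\setminus\{j\}$, and $d'd''v(f_j)=0$. So $c$ has a presentation on $\mbR^{|J|-1}$, and $c^{|J|}$ vanishes near $x$ for degree reasons. This gives both claims.

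(2) In the same way, $c=t_g^\star\big(d'd''\max\{0,-y_1,\ldots,-y_{r-1}\}\big)$ on $U$. The corner locus in question is a standard tropical hyperplane in $\mbR^{r-1}$. Its $(r-1)$-fold self-intersection is $\delta_0$ by \cite[Ex.~3.9]{AR}.
\end{proof}

\section{Green Forms}\label{s:Green}

Throughout this section, $X$ is a space of dimension $n$.

\subsection{Pushforward to a Chart}

\begin{defn}
A linear form $\ell$ on $B^{p,q}(\mbR^d)$ is \emph{representable} if there is some $P\in B_c^{d-p,d-q}(\mbR^d)$ with $\ell(\omega)=\int P\wedge\omega$ for all $\omega$.
\end{defn}

Sums of representable linear forms are representable. If $\ell$ is representable, then so are $\ell\circ d'$ and $\ell\circ d''$, by integration by parts on $\mbR^d$. Most importantly, \emph{a representable linear form that vanishes on smooth forms is zero}, because $P$ is by definition a current.

Our aim is to show that integration over $X$ gives rise to representable linear forms. We first construct charts that keep a given point away from the boundary.

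\begin{lem}\label{lem:charts}
Every open neighborhood of an Abhyankar point $x\in X$ contains an affinoid neighborhood $K$ of $x$ with toric coordinates $h$, defined near $K$, such that $t_h(x)\notin t_h(\partial K)$.
\end{lem}
\begin{proof}
Let $\mcM(R)$ be an affinoid neighborhood of $x$ in the given open set, and let $V$ be its interior. Its topology is generated by the functions $v(a)$ with $a\in R$. The prime ideal $\mfp=\{a\mid a(x)=0\}$ is minimal since $x$ is Abhyankar. For $a\in\mfp$ there is thus some $b\notin\mfp$ such that $ab$ is nilpotent, and then $v(a)=\infty$ on the neighborhood $\{v(b)<\infty\}$ of $x$. So the functions $v(a)$ with $a\notin\mfp$ already define the neighborhoods of $x$. Hence there are $h_1,\ldots,h_e\in R\setminus\mfp$ and $\varepsilon>0$ such that the Laurent domain
$$K=\big\{y\in\mcM(R)\ \big\vert\ |v(h_i(y))-v(h_i(x))|\leq\varepsilon\text{ for all }i\big\}$$
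is contained in $V$. At each point of $\partial K$, one of these inequalities is an equality.
\end{proof}

\begin{prop}\label{prop:representable}
Let $g:X\to\mbG_m^d$ be toric coordinates and let $\alpha\in A_c^{n-p,n-q}(X)$. Let $u$ be a smooth function on an open subset $U\subseteq X$ that contains all Abhyankar points. Then the following linear form is well defined and representable:
$$B^{p,q}(\mbR^d)\longrightarrow\mbR,\qquad\omega\longmapsto\int_Uu\,\alpha\wedge t_g^\star\omega.$$
\end{prop}
\begin{proof}
Cover $\Supp\alpha$ by finitely many compact sets $C_i$, each contained in an open set $V_i$ on which $\alpha$ has a presentation in coordinates $g^{(i)}$ that extend $g$. By Lem.~\ref{lem:support}, all the forms $\alpha\wedge t_g^\star\omega$ are supported on
$$S=\bigcup_i\big(C_i\cap\Sigma(V_i,g^{(i)})\big).$$
This is a compact set of Abhyankar points. In particular $S\subseteq U$, so the integrals exist.

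For $x\in S$, choose $(K,h)$ as in Lem.~\ref{lem:charts}, inside an open subset of $U$ on which $u\alpha$ has a presentation. Adding coordinates preserves the property $t_h(x)\notin t_h(\partial K)$. So we may assume that $h$ extends $g$ and that $u\alpha$ is presented in $h$. Pick a smooth function $\rho$ that equals $1$ near $t_h(x)$ and has compact support disjoint from $t_h(\partial K)$. Then $\rho\circ t_h$ extends by zero from $K$ to a smooth function $\chi$ on $X$.

By compactness, there are finitely many such data $(K_j,h_j,\rho_j,\chi_j)$ with $\prod_j(1-\chi_j)=0$ on $S$. Expanding the product gives
$$1=\sum_{J\neq\emptyset}(-1)^{|J|+1}\chi_J\quad\text{on }S,\qquad\text{where }\chi_J=\prod_{j\in J}\chi_j.$$
It thus suffices to treat $\chi_Ju\alpha$ in place of $u\alpha$.

Put $K_J=\bigcap_{j\in J}K_j$ and $h_J=(h_j)_{j\in J}$. The form $\chi_Ju\alpha$ is supported in the interior of $K_J$. There it equals $t_{h_J}^\star\beta$, where $\beta$ is a smooth form that is divisible by the exterior product of the $\rho_j$, $j\in J$. Since $\partial K_J\subseteq\bigcup_{j\in J}\partial K_j$, the support of $\beta$ is disjoint from $t_{h_J}(\partial K_J)$. Therefore $P=T(K_J,h_J)\wedge\beta$ is a compactly supported $\delta$-form on the entire target of $t_{h_J}$. Let $\mathrm{pr}$ be a coordinate projection with $t_g=\mathrm{pr}\circ t_{h_J}$. By \eqref{eq:defining} and the projection formula,
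\[
\int_U\chi_Ju\,\alpha\wedge t_g^\star\omega=\int P\wedge\mathrm{pr}^*\omega=\int\mathrm{pr}_*P\wedge\omega.\qedhere
\]
\end{proof}

\subsection{Divisors}
Let $f\in\mcO_X(X)$ be a nonzero divisor in every local ring and put $D=V(f)$. The Poincar\'e--Lelong formula of Chambert-Loir--Ducros \cite[Thm.~4.6.5]{CLD} states that
\begin{equation}\label{eq:PL}
\int_{X\setminus D}v(f)\,d'd''\eta=-\int_D\eta\vert_D
\end{equation}
for all \emph{smooth} $\eta\in A_c^{n-1,n-1}(X)$. The integral over the possibly non-reduced space $D$ counts each irreducible component with its multiplicity, cf.\ \cite[Lem.~4.4]{GJR}.

\begin{prop}\label{prop:divisor}
Identity \eqref{eq:PL} holds for all $\eta\in B_c^{n-1,n-1}(X)$.
\end{prop}
\begin{proof}
Using a smooth partition of unity \cite[\S3.3]{CLD} and shrinking $X$, we may assume that $\eta=\lambda\,t_g^\star\omega_0$ with $\lambda\in A_c^{0,0}(X)$ and $g:X\to\mbG_m^d$. We fix $\lambda$ and $g$ and consider the linear form
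$$\ell(\omega)=\int_{X\setminus D}v(f)\,d'd''(\lambda\,t_g^\star\omega)+\int_D(\lambda\,t_g^\star\omega)\vert_D,\qquad\omega\in B^{n-1,n-1}(\mbR^d).$$
The second summand is representable by Prop.~\ref{prop:representable} for the space $D$. For the first one, expand
$$d'd''(\lambda\,t_g^\star\omega)=d'd''\lambda\wedge t_g^\star\omega-d''\lambda\wedge t_g^\star(d'\omega)+d'\lambda\wedge t_g^\star(d''\omega)+\lambda\,t_g^\star(d'd''\omega)$$
and apply Prop.~\ref{prop:representable} to each term, with $U=X\setminus D$ and $u=v(f)$. We conclude that $\ell$ is representable. It vanishes on smooth forms by \eqref{eq:PL}, so $\ell=0$. In particular $\ell(\omega_0)=0$.
\end{proof}

\subsection{Higher Codimension}

\begin{proof}[Proof of Thm.~\ref{thm:Green}]
We use induction on $r$, the case $r=1$ being Prop.~\ref{prop:divisor}. Assume $r\geq2$. Put $c=-d'd''\phi$ and $\theta=d'd''\eta$, so that $\gamma=\phi\,c^{r-1}$.

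The form $\theta$ has bidegree $(n-r+1,n-r+1)$, while $\dim Z=n-r$. By Lem.~\ref{lem:support}, its support is a compact subset of $X\setminus Z$. Since $c$ and $\theta$ are closed under $d'$ and $d''$, we have
$$\phi\,c^{r-2}\wedge\theta\in B_c^{n-1,n-1}(X\setminus Z),\qquad d'd''(\phi\,c^{r-2}\wedge\theta)=-c^{r-1}\wedge\theta.$$
With $D=V(f_1)$, we obtain
\begin{equation}\label{eq:induction}
\int_{X\setminus Z}\phi\,c^{r-1}\wedge\theta=\int_{X\setminus D}v(f_1)\,c^{r-1}\wedge\theta=\int_{D\setminus Z}(\phi\,c^{r-2}\wedge\theta)\vert_{D\setminus Z}.
\end{equation}
The first equality holds because $v(f_1)=\phi<\infty$ on the support of the measure $c^{r-1}\wedge\theta$, cf.\ Lem.~\ref{lem:curvature} (1). The second is Prop.~\ref{prop:divisor} for the function $f_1$ on $X\setminus Z$.

Now $D$ is a space of dimension $n-1$ in which $Z$ is cut out by the regular sequence $f_2,\ldots,f_r$. Moreover, $\phi\vert_{D\setminus Z}=\min\{v(f_2),\ldots,v(f_r)\}$ and $\theta\vert_D=d'd''(\eta\vert_D)$. By induction, the last integral in \eqref{eq:induction} equals $-\int_Z\eta\vert_Z$.
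\end{proof}

\begin{rmk}
It is enough that $f_1,\ldots,f_r$ be regular at the points of $Z$. The sequence is then regular on an open neighborhood of $Z$, so a partition of unity leaves only the case $\Supp\eta\cap Z=\emptyset$. In that case both sides vanish, by Stokes' Theorem and $d'd''\gamma=-c^r=0$. Stokes' Theorem itself passes from smooth forms to $\delta$-forms by the argument of Prop.~\ref{prop:divisor}.
\end{rmk}

\section{Relation with Formal Models}\label{s:models}

\subsection{The Fiber over the Gauss Point}
Let $\xi\in\mbG_m^s$ be the Gauss point, meaning the point of the standard skeleton above $0\in\mbR^s$. Its local ring is a field. Its completed residue field $L$ is the completion of the rational function field in $s$ variables over $k$ for the Gauss valuation.

\begin{prop}\label{prop:fiber}
Let $U$ be a space of dimension $s$ and let $g:U\to\mbG_m^s$ be a morphism. Then the fiber $U_\xi$ is a discrete $L$-analytic space, and
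$$t_g^\star\delta_0=\sum_{x\in U_\xi}\dim_L(\mcO_{U_\xi,x})\cdot\delta_x.$$
\end{prop}
\begin{proof}
The fiber has dimension $0$ because $d(\xi)=s=\dim U$, so it is discrete. By Lem.~\ref{lem:support}, the measure $t_g^\star\delta_0$ is supported on $\Sigma(U,g)\cap t_g^{-1}(0)=g^{-1}(\xi)$.

Let $x\in g^{-1}(\xi)$. A morphism is finite at every inner point that is isolated in its fiber \cite[Prop.~3.1.4]{Ber93}. Hence $g$ restricts to a finite map $K\to W$ between affinoid neighborhoods of $x$ and $\xi$ with $K\cap g^{-1}(\xi)=\{x\}$. Since $\mcO_{W,\xi}$ is a field, we may shrink $W$ so that $\mcO(K)$ is free over $\mcO(W)$. Its rank is then $e=\dim_L\mcO_{U_\xi,x}$.

By the definition of weights, $T(K,g)=e\cdot[\mbR^s]$ near $0$. The only point of $\Sigma(U,g)\cap K$ above $0$ is $x$, which does not lie in $\partial K$. So \eqref{eq:defining} applies near $0$ and shows that $x$ has mass $e$.
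\end{proof}

\subsection{A Model for the Fiber}\label{ss:model}
From now on, $k$ is discretely valued with $v(\pi)=1$ and residue field $\kappa$. Let $A$ be a complete noetherian local $\mcO_k$-algebra whose residue field $\kappa_A$ is a finite extension of $\kappa$. Assume that $A$ is $\mcO_k$-flat and Cohen--Macaulay of dimension $r$, and let $f_1,\ldots,f_r$ be a system of parameters. Put $I=(f_1,\ldots,f_r)$. By the complete Nakayama Lemma \cite[Thm.~8.4]{Mat}, the map
$$R=\mcO_k[\![z_1,\ldots,z_r]\!]\longrightarrow A,\qquad z_i\longmapsto f_i$$
is finite.

We take $s=r-1$ and denote the coordinates of $\mbG_m^{r-1}$ by $t_2,\ldots,t_r$. Then $\mcO_L$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $\kappa(t)=\kappa(t_2,\ldots,t_r)$. Define
$$A'=A\otimes_R\mcO_L[\![z_1,\ldots,z_r]\!],\qquad C=A'/(f_2-t_2f_1,\ldots,f_r-t_rf_1).$$
Note that $A'$ is the completed base change of $A$ to $\mcO_L$.

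\begin{lem}\label{lem:model}
The ring $C$ is finite and free over $\mcO_L$, and $\len_{\mcO_L}C/f_1C=\len_{\mcO_k}A/I$.
\end{lem}
\begin{proof}
The second claim follows from $C/f_1C=A'/IA'=(A/I)\otimes_{\mcO_k}\mcO_L$.

The finite map $\kappa[\![z_1,\ldots,z_r]\!]\to A/\pi A$ is not injective because $\dim A/\pi A=r-1$. Let $F\neq0$ lie in its kernel, with homogeneous components $F_j$. Then $C/\pi C$ is a finite module over $\kappa(t)[\![z_1]\!]$ that is annihilated by
$$F(z_1,t_2z_1,\ldots,t_rz_1)=\sum_jF_j(1,t_2,\ldots,t_r)\,z_1^j.$$
This series is nonzero since the $t_i$ are algebraically independent over $\kappa$. So $C/\pi C$ is finite-dimensional over $\kappa(t)$.

The ring $A'$ is complete local and flat over $A$, and the closed fiber of $A\to A'$ is the field $\kappa_A\otimes_\kappa\kappa(t)$. Hence $A'$ is Cohen--Macaulay of dimension $r$ \cite[Thms.~15.1 and 23.3]{Mat}. We have just seen that $f_2-t_2f_1,\ldots,f_r-t_rf_1,\pi$ is a system of parameters of $A'$. It is therefore a regular sequence \cite[Thm.~17.4]{Mat}, so $C$ has no $\pi$-torsion. Finally, $C$ is finite over $\mcO_L$ by the complete Nakayama Lemma, and hence free.
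\end{proof}

\subsection{Intersection Numbers}
We use the standard properties of generic fibers of special formal schemes, cf.\ \cite[\S1]{Ber96} and \cite[\S\S7.1--7.2]{dJ}. Their formation commutes with extension of the discretely valued base field and with passage to the vanishing locus of given functions. It preserves finite morphisms, and it lowers the dimension of a flat formal scheme by $1$. The preimage of a closed point under $\spe$ is open and equals the generic fiber of the completion at that point.

In particular, for $A$ as in \S\ref{ss:model}, the generic fiber $\Omega=(\Spf A)^\an$ is purely of dimension $r-1$. It has no boundary, being finite over an open polydisk. The $f_i$ have no common zero on $\Omega$ because $I$ contains a power of $\pi$.

\begin{prop}\label{prop:local}
Put $\phi=\min_iv(f_i)$ and $\gamma=(-1)^{r-1}\phi\,(d'd''\phi)^{r-1}$ on $\Omega$. Then $\gamma$ is a finite sum of Dirac measures, of total mass $\len_{\mcO_k}A/I$.
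\end{prop}
\begin{proof}
Let $U\subseteq\Omega$ and $g:U\to\mbG_m^{r-1}$ be as in Lem.~\ref{lem:curvature}. The fiber $U_\xi$ is the closed subspace of the base change $U_L$ given by the equations $f_i=t_if_1$ for $2\leq i\leq r$. Every solution of these equations in $\Omega_L=(\Spf A')^\an$ lies in $U_L$, since the $t_i$ are units and the $f_i$ have no common zero. With Lem.~\ref{lem:model}, we get
$$U_\xi=(\Spf C)^\an=\mcM(C[\pi^{-1}]).$$
Thus $U_\xi$ is finite and $C[\pi^{-1}]=\prod_{x\in U_\xi}C_x$, where $C_x=\mcO_{U_\xi,x}$. Lem.~\ref{lem:curvature} and Prop.~\ref{prop:fiber} now give
\begin{equation}\label{eq:gamma}
\gamma=\sum_{x\in U_\xi}\dim_L(C_x)\,v(f_1(x))\cdot\delta_x.
\end{equation}
The eigenvalues of multiplication by $f_1$ on $C_x$ are conjugates of $f_1(x)$ over the complete field $L$, so they all have valuation $v(f_1(x))$. The total mass of \eqref{eq:gamma} is therefore
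$$v\big(\det\nolimits_{\mcO_L}(f_1\mid C)\big)=\len_{\mcO_L}C/f_1C=\len_{\mcO_k}A/I,$$
by the elementary divisor theorem and Lem.~\ref{lem:model}.
\end{proof}

For $r=1$ we have $C=A$, and the determinant is the one that appears in \cite[Lem.~5.13]{Mih24}.

\begin{proof}[Proof of Thm.~\ref{thm:length}]
The intersection $\mcY\cap\mcZ$ consists of finitely many closed points $y$. For each of them, the completed local ring $A_y$ of $\mcY$ is of the type considered in \S\ref{ss:model}. The ideal $\mcI A_y$ is generated by $r$ elements $f_1,\ldots,f_r$, and these form a system of parameters because $A_y/\mcI A_y$ is artinian. On the open subset $\Omega_y=(\Spf A_y)^\an$ of $Y\setminus\partial Y$, we have $\phi=\min_iv(f_i)$. By Prop.~\ref{prop:local}, $\gamma\vert_{\Omega_y}$ is a finite sum of Dirac measures of total mass $\len_{\mcO_k}A_y/\mcI A_y$.

The points of $Y$ outside of $\bigsqcup_y\Omega_y$ do not specialize to $\mcZ$, so $\phi$ vanishes there. Since $\gamma\vert_{Y\setminus\partial Y}$ is the product of $\phi$ with a measure, it is the sum of the measures $\gamma\vert_{\Omega_y}$, extended by zero. Its support is hence finite, and
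\[
\int_{Y\setminus\partial Y}\gamma=\sum_y\len_{\mcO_k}A_y/\mcI A_y=\len_{\mcO_k}\mcO_{\mcY\cap\mcZ}.\qedhere
\]
\end{proof}

\end{document}
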